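\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title{Randomness, determinism, and words of three symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that binary threshold words of length three distinguish every measurable interval map, with any non-atomic invariant measure, from an independent sequence. Words of length two do not. We determine the range of thresholds that work for each word length and, for maps with $m$ monotone branches, the exact order $m^{-2}$ of the entropy difference that can be guaranteed. In contrast, a deterministic system of two coupled nodes can produce independent symbols at every threshold.
\end{abstract}

\section{Threshold words separating deterministic from random dynamics}

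\subsection{Independent draws and iterated maps}

A deterministic rule can imitate a coin perfectly. If one records only whether the iterates of the tent map lie below or above $1/2$, one sees independent fair tosses. Atay, Jalan and Jost \cite{AJJ} observed that the imitation breaks down when the threshold is moved. They computed the transition probabilities of the two symbols and found that the transition entropy falls furthest below that of a random sequence at the threshold $2/3$. They then asked how general a class of iterations can be told from randomness in this way.

For particular maps, the dependence on the threshold has received much attention: see \cite{BSLZ} for the topological entropy, and \cite{SC,CLSB} for numerical studies of conditional entropies and Markov orders. Sufficient conditions for a map to produce independent bits are given in \cite{KT}. The general results that we know of concern order patterns instead of thresholds. Every piecewise monotone map has forbidden order patterns \cite{BKP,AEK}, but their length depends on the map, and the shift on $m$ symbols has none of length at most $m+1$ \cite{AEK}. Counting frequencies does not remove this difficulty. It follows from the main theorem of \cite{ABLLP} that for each $k$, some measure preserving interval map has exactly the same distribution of order patterns of length $k$ as an independent sequence.

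We shall see that thresholds behave differently, and answer the question of \cite{AJJ} for all interval maps. Our main result, Theorem \ref{main}, is that the fixed length three always suffices, with no assumption of continuity, monotonicity, ergodicity or finite entropy. Theorem \ref{size} gives the size of the effect. Examples show that the word length cannot be reduced, that the range of thresholds cannot be enlarged, and that the result does not extend to two dimensions.

\subsection{Word probabilities and entropy differences}

Let $f:[0,1]\to[0,1]$ be a Borel map preserving a probability measure $\mu$ without atoms. Let $x_0$ have law $\mu$, and $x_{n+1}=f(x_n)$. We say that $f$ has \emph{$m$ branches} if $[0,1]$ splits into at most $m$ intervals on each of which $f$ is monotone, not necessarily strictly or continuously.

We measure thresholds by their quantiles. Put $\Phi(x)=\mu([0,x])$ and $Q(u)=\min\{x:\Phi(x)\ge u\}$. Since $Q(\Phi(x))=x$ for $\mu$-almost all $x$, the variables $u_n=\Phi(x_n)$ are uniformly distributed and almost surely satisfy
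\[
u_{n+1}=g(u_n),\qquad g=\Phi\circ f\circ Q .
\]
Thus $g$ preserves Lebesgue measure, which we write as $|\cdot|$. It has $m$ branches if $f$ does, and $x_n\le c$ is almost surely equivalent to $u_n\le\Phi(c)$. We therefore work with $g$ from now on.

For a threshold $a$, the symbols are
\[
s_n=\begin{cases}0&\text{if } u_n\le a,\\ 1&\text{if } u_n>a.\end{cases}
\]
For a word $w$ of length $k$ with $z$ zeros, we compare
\[
P_w(a)=\Prob(s_0\cdots s_{k-1}=w)\qquad\text{with}\qquad \pi_w(a)=a^z(1-a)^{k-z},
\]
its probability under independent draws. When $\mu$ is ergodic, $P_w$ is the frequency of $w$ along a typical orbit. Each $P_w$ is Lipschitz, because moving $a$ by $\epsilon$ changes one of $k$ symbols with probability at most $k\epsilon$. The \emph{blind thresholds} for length $k$ form the relatively closed set
\[
B_k=\{a\in(0,1): P_w(a)=\pi_w(a)\text{ for all $w$ of length }k\}.
\]

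Entropies are in bits, and $H(a)$ is the entropy of the distribution $(a,1-a)$. The entropy difference with memory $r$ is
\[
\Gamma_r(a)=H(a)-H(s_r\mid s_0,\dots,s_{r-1}).
\]
The quantity studied in \cite{AJJ} is $\Gamma_1$. As $r$ grows, $\Gamma_r$ increases to the difference $\Gamma_\infty$ of the entropy rates. For words of length $k$, the relative entropy of $(P_w)$ with respect to $(\pi_w)$ is $\Gamma_1+\dots+\Gamma_{k-1}$. Hence $a\notin B_k$ precisely when $\Gamma_{k-1}(a)>0$.

The entropy rate equals $H(s_0\mid s_1,s_2,\dots)$, and $u_n$ determines all symbols from time $n$ on. Therefore\footnote{These are the bounds of Birch \cite{Bi} for functions of Markov chains, with time reversed.}
\begin{equation}\label{birch}
\Gamma_\infty(a)\le H(a)-H(s_0\mid s_1,u_2)\le H(a)-H(s_0\mid u_1).
\end{equation}

\subsection{The tent map with memory of any length}

We begin with the example $g(u)=\min(2u,2-2u)$. The choice $a=2/3$ in \cite{AJJ} was based on $\Gamma_1$, and one might expect longer words to favor another threshold. They never do better, although a second optimum appears in the limit.

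\begin{theorem}\label{tent}
For the tent map and $1\le r\le\infty$, we have $\Gamma_r(a)\le\gamma:=\log 3-4/3$. For finite $r$, equality holds exactly at $a=2/3$. For $r=\infty$, it holds exactly at $a=1/3$ and $a=2/3$.
\end{theorem}

\begin{proof}
Put $t=\min(a,1-a)$. Given $u_1=y$, the point $u_0$ is $y/2$ or $1-y/2$ with equal probabilities. These points carry different symbols if $y<2t$, and both carry the more frequent symbol if $y>2t$. So $\Gamma_\infty\le H(t)-2t$ by \eqref{birch}. This bound equals $\gamma$ at $t=1/3$ and decreases strictly on $[1/3,1/2]$.

For $t<1/3$, condition on $u_2=z$. If $z<2t$, then $s_1$ reveals $u_1$. The symbol $s_0$ is fair when $u_1=z/2$, and determined when $u_1=1-z/2>2t$. These $z$ contribute $t$ to $H(s_0\mid s_1,u_2)$. If $z>2t$, then $s_1$ is determined, and $s_0$ is the rarer symbol with probability $(\ind_{z<4t}+\ind_{z>2-4t})/4$. With $\eta=H(1/4)=2-\frac34\log3$, this gives
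\[
H(s_0\mid s_1,u_2)=\begin{cases}(1+2\eta)t& \text{if } t\le1/4,\\ 5t-1+(2-6t)\eta&\text{if } 1/4\le t<1/3.\end{cases}
\]
In the first range, the identity $\max_t(H(t)-\lambda t)=\log(1+2^{-\lambda})$ yields
\[
\Gamma_\infty\le\log(1+3\sqrt3/32)<\log 1.17<\gamma .
\]
In the second range, $H'(t)\ge1>5-6\eta$, so the first bound in \eqref{birch} increases strictly, with limit $\gamma$ at $t=1/3$. Hence $\Gamma_\infty<\gamma$ unless $t=1/3$.

The three thirds $I_1,I_2,I_3$ of the interval are visited as a Markov chain. From $I_2$ it moves to $I_3$, and from $I_1$ or $I_3$ it moves to $I_1$ or $I_2$ with equal probabilities. Its entropy rate is $2/3$. For $a=1/3$ and $a=2/3$ the symbols are functions of this chain, so $\Gamma_\infty\ge H(1/3)-2/3=\gamma$. For $a=2/3$, a $1$ is followed by $0$ and a $0$ by a fair symbol, so that $\Gamma_1=\gamma$ already. For $a=1/3$, the word $01^{2i}$ is followed by a fair symbol, but $01^{2i+1}$ always by $1$. The symbols are then not Markov of any finite order $r$, which means that $\Gamma_r<\Gamma_\infty$.\footnote{The two optimal symbol sequences are the well-known golden mean and even processes, see \cite{CF}.}
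\end{proof}

\subsection{A map that the transition probabilities do not detect}\label{two}

For general maps, pairs of consecutive symbols are not enough.\footnote{In the language of copulas \cite{Ne}, $P_{00}$ is the diagonal section of the copula of $(u_0,u_1)$. It is classical that a copula is not determined by its diagonal. Here the independent diagonal is realized by a continuous map.} Define
\[
g(u)=\begin{cases}\sqrt u&\text{for } 0\le u\le 1/4,\\ \frac12+\sqrt{2u-\frac12}&\text{for } 1/4\le u\le3/8,\\ \frac12+\sqrt{1-2u}&\text{for } 3/8\le u\le1/2,\end{cases}
\qquad g(1-u)=1-g(u).
\]
This map is continuous, and each of its three branches covers $[0,1]$. A point $y<1/2$ has the preimages
\[
y^2,\qquad \tfrac12+\tfrac12(\tfrac12-y)^2,\qquad \tfrac34-\tfrac12(\tfrac12-y)^2 .
\]
The absolute values of their derivatives add up to $2y+2(\frac12-y)=1$. Together with the symmetry, this shows that $g$ preserves Lebesgue measure. For $a\le1/2$, the set $\{u\le a: g(u)\le a\}$ is $[0,a^2]$ up to a null set, so $P_{00}(a)=a^2$. By symmetry, $P_{11}(a)=(1-a)^2$ for $a\ge1/2$. Thus
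\[
B_2=(0,1),
\]
and the transition probabilities are those of a random sequence at every threshold.

\subsection{Arbitrary maps}

One more symbol removes all such examples.

\begin{theorem}\label{main}
For every Borel map $g$ preserving Lebesgue measure and every $k\ge3$, the set $B_k\cap(1/k,1-1/k)$ has measure zero. It is finite if $g$ has finitely many branches. In particular:
\begin{enumerate}
\item For an open set of thresholds of full measure in $(1/3,2/3)$, words of length three distinguish the iteration from an independent sequence.
\item For almost every threshold in $(0,1)$, the entropy rate of the symbols is strictly smaller than for an independent sequence.
\end{enumerate}
\end{theorem}

The idea is to raise the threshold and watch the symbols turn from $1$ to $0$.\footnote{Differentiating with respect to the level of a monotone coupling is the device behind Russo's formula in percolation \cite{Ru}.} When $s_n$ turns, we know that $u_n=a$, and so we know the entire future. The relevant information is contained in the sets
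\[
D_r=\{t: g^r(t)\le t\}.
\]
We first note that
\begin{equation}\label{branches}
\text{if $g$ has $m$ branches, then $D_1$ is a union of at most $m$ intervals.}
\end{equation}
Indeed, $g(t)-t$ decreases on a non-increasing branch. On a non-decreasing branch, $[s,t]\subset g^{-1}[g(s),g(t)]$, so invariance gives $t-s\le g(t)-g(s)$, and $g(t)-t$ is non-decreasing.

For a Lipschitz function $V$ and a Borel set $E$, write $V[E]=\int_EV'(t)\,dt$.

\begin{proof}[Proof of Theorem \ref{main}]
For $1\le r<k$, let $C_r(a)=\Prob(s_0=s_r=0)$. This is a sum of probabilities of words of length $k$, and
\begin{equation}\label{C}
C_r[E]=\Prob(\max(u_0,u_r)\in E)\ge|E\cap D_r| .
\end{equation}
Let $W=P_{1^{k-1}0}$ and $M=\min(u_0,\dots,u_{k-2})$. Then
\[
W(a)=\Prob(u_{k-1}\le a,\ u_{k-1}<M)-\Prob(M\le a,\ u_{k-1}<M),
\]
and hence
\begin{equation}\label{W}
W[E]\ge-\Prob(M\in E,\ u_{k-1}<M)\ge-\sum_{r=1}^{k-1}|E\cap D_r| .
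\end{equation}
For the last step, observe that $u_{k-1}<M=u_i$ implies $u_i\in D_{k-1-i}$. Consequently, almost everywhere,
\[
C_r'\ge\ind_{D_r},\qquad W'\ge-\sum_{r=1}^{k-1}\ind_{D_r}.
\]
For independent draws, the corresponding derivatives are $2a$ and $(1-a)^{k-2}(1-ka)$. For almost every $a\in(1/k,1/2)$ we thus have
\begin{align*}
(C_r(a)-a^2)'&\ge1-2a>0&&\text{if }a\in D_r,\\
(W(a)-a(1-a)^{k-1})'&\ge(1-a)^{k-2}(ka-1)>0&&\text{if }a\notin D_1\cup\dots\cup D_{k-1}.
\end{align*}
All the functions in parentheses on the left vanish on $B_k$, and a Lipschitz function has derivative zero almost everywhere on its zero set. So $B_k\cap(1/k,1/2)$ is null.

If $g$ has finitely many branches, so do its iterates. By \eqref{branches}, $(1/k,1/2)$ splits into finitely many intervals on which all $\ind_{D_r}$ with $r<k$ are constant. On each of them, one of the functions above increases strictly, so each contains at most one point of $B_k$.

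The range $(1/2,1-1/k)$ is treated by passing to $1-u_n$, which replaces $a$ by $1-a$ and exchanges the symbols. The two particular statements follow by taking $k=3$ and by letting $k\to\infty$.
\end{proof}

Exceptional thresholds do occur. For $u\mapsto mu\bmod1$, each threshold $j/m$ is blind for all lengths.

\subsection{The size of the entropy difference}

Let
\[
\Delta=\sup_a\ \frac12\sum_{w\in\{0,1\}^3}|P_w(a)-\pi_w(a)|
\]
be the largest total variation distance that words of length three achieve. Such words involve $g^2$, which can have $m^2$ branches, so the preceding proof only suggests that $\Delta$ is at least of order $m^{-2}$. The true order is $m^{-1}$, and longer words do not improve the order of the resulting entropy difference.

\begin{theorem}\label{size}
Every Lebesgue measure preserving map with $m$ branches satisfies
\[
\Delta\ge\frac{7\cdot10^{-6}}{m},\qquad \sup_a\Gamma_2(a)\ge\frac{7\cdot10^{-11}}{m^2}.
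\]
For $m\ge2$, the map $u\mapsto mu\bmod 1$ satisfies $\Delta\le2/m$ and $\sup_a\Gamma_\infty(a)\le6/m^2$.
\end{theorem}

We have not tried to optimize the constants.

\begin{proof}
Pinsker's inequality \cite{CT} bounds a relative entropy from below by $2/\ln2$ times the squared total variation distance. Since $\Gamma_1+\Gamma_2\le2\Gamma_2$, it gives
\begin{equation}\label{pinsker}
\Delta^2\le\ln2\cdot\sup_a\Gamma_2(a).
\end{equation}
It therefore suffices to bound $\Delta$ from below, and to show $\Gamma_\infty\le 4/(m^2\ln 2)$ in the example.

\emph{The lower bound.} The functions $C=P_{00}$, $T=P_{000}$ and $W=P_{110}$ are within $\Delta$ of $t^2$, $t^3$ and $t(1-t)^2$. Their increments over a union of $N$ intervals are thus within $2N\Delta$ of the independent ones. Put $\alpha=12/27$ and $\beta=13/27$, and let
\begin{gather*}
D=D_1\cap[0,\beta],\qquad E=\{t\in(1/3,\beta]:g(t)\le\beta\},\\
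G=\{t:\alpha<\max(t,g(t))\le\beta\}.
\end{gather*}
None of these sets involves $g^2$. Each branch meets $D$ and $E$ in at most one interval. It meets $G$ in at most two, because it meets each set $\{t\le c: g(t)\le c\}$ in at most one.

By \eqref{C}, $|D|\le C[D]\le2\beta|D|+2m\Delta$, that is,
\begin{equation}\label{D}
|D|\le54m\Delta .
\end{equation}
Next, suppose that $M=\min(u_0,u_1)$ lies in $E$ and $u_2<M$. Whichever of the two variables attains the minimum, the definition of $E$ gives $u_1\le\beta$, and so $u_1\in D$. The first inequality in \eqref{W} now gives $W[E]\ge-|D|$. Hence $\int_E(1-t)(3t-1)\,dt\le|D|+2m\Delta$, and since $1-t\ge1/2$ on $E$,
\begin{equation}\label{E}
\int_E(3t-1)\,dt\le112m\Delta .
\end{equation}
Finally, suppose that $\alpha<\max(u_0,u_1,u_2)\le\beta$. If $u_1\le u_0$, then $u_0\in D$. Otherwise $\max(u_0,u_1)=u_1\in G$. Therefore
\begin{equation}\label{T}
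\beta^3-\alpha^3-2\Delta\le T(\beta)-T(\alpha)\le|D|+C[G]\le|D|+4m\Delta+\int_G2t\,dt .
\end{equation}
We have $|G|=C(\beta)-C(\alpha)\le\beta^2-\alpha^2+2\Delta$ and $G\cap(1/3,1]\subset E$. Writing $2t=\frac23+\frac23(3t-1)$, we obtain
\[
\int_G2t\,dt\le\frac23(\beta^2-\alpha^2+2\Delta)+\frac23\int_E(3t-1)\,dt .
\]
Combining this with \eqref{D}, \eqref{E} and \eqref{T} yields
\[
\frac{19}{19683}=\beta^3-\alpha^3-\frac23(\beta^2-\alpha^2)\le\Big(2+54+4+\frac43+\frac{224}3\Big)m\Delta=136\,m\Delta ,
\]
and so $m\Delta\ge7\cdot10^{-6}$.

\emph{The example.} By symmetry we may assume $a\le1/2$. We have $u_0=(e+u_1)/m$, where $e$ is uniform on $\{0,\dots,m-1\}$ and independent of $u_1$. Let $\theta$ be the fractional part of $ma$, and $\theta'$ that of $m\theta$, so that $\theta'\le m^2a$. Then
\[
p:=\Prob(s_0=0\mid s_1,u_2)=\frac{\lfloor ma\rfloor+Z}{m},\qquad Z=\Prob(u_1\le\theta\mid s_1,u_2).
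\]
In the same way, $\Ex(Z\mid u_2)=(\lfloor m\theta\rfloor+\ind_{u_2\le\theta'})/m$, and this has variance at most $\theta'/m^2\le a$. Given $u_2$, the variable $Z$ is a function of $s_1$ with values in $[0,1]$. So $\Var(Z\mid u_2)\le\Prob(s_1=0\mid u_2)$, which has mean $a$. Thus $\Var Z\le2a$. Since $\Ex p=a$, the difference $H(a)-\Ex H(p)$ is the mean relative entropy of $(p,1-p)$ with respect to $(a,1-a)$. By \eqref{birch} and $\ln x\le x-1$,
\[
\Gamma_\infty(a)\le H(a)-\Ex H(p)\le\frac{\Var p}{a(1-a)\ln2}\le\frac4{m^2\ln2}.\qedhere
\]
\end{proof}

\subsection{Thresholds near the ends of the interval}

The range of thresholds in Theorem \ref{main} is optimal for every word length.

\begin{theorem}\label{range}
For each $k\ge3$, there is a Borel map preserving Lebesgue measure with $(0,1/k]\subset B_k$, and by reflection one with $[1-1/k,1)\subset B_k$.
\end{theorem}

\begin{proof}
Put $b=1/k$ and $\rho_j(t)=t(1-t)^{j-1}$. On $[0,b]$ we have $\rho_j'>0$ for $j<k$ and $\rho_k'\ge0$. Also $\sum_{j<k}\rho_j(t)=1-(1-t)^{k-1}$. We shall construct the first return map to $(0,b]$ so that every return in fewer than $k$ steps moves upward. Let $\mathcal P$ be the space of polynomials of degree at most $k-2$. For $\lambda<1$ close to $1$, split $(0,b]$ into the cells $J_l=(b\lambda^{l+1},b\lambda^l]$, $l\ge0$, and write $\langle h\rangle_l$ for the mean of $h$ over $J_l$.

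\emph{Step 1: Transition densities.} We define the density $c_{j,l}(t)$ of the mass that returns from $J_l$ to $t$ in $j$ steps. For $1\le j<k$ and $t\in J_i$, set $c_{j,l}(t)=0$ if $l\le i$, and
\[
c_{j,l}(t)=\rho_j(t)\ind_{l=i+1}+|J_l|\big(\rho_j'(t)+\langle R\rangle_l\big)\qquad\text{if }l>i .
\]
Here $R=R_{j,t}\in\mathcal P$ is to be chosen so that
\begin{equation}\label{moments}
\sum_lc_{j,l}(t)\langle h\rangle_l=\frac{d}{dt}\Big(\rho_j(t)\int_0^th\Big)\qquad\text{for all }h\in\mathcal P .
\end{equation}
In the basis $h_p(y)=(y/t)^p$, this is a linear system for the coefficients of $R$, with matrix and right hand side
\[
\frac1t\sum_{l>i}|J_l|\langle h_p\rangle_l\langle h_q\rangle_l,\qquad
\frac{\rho_j(t)}t\big(1-\langle h_p\rangle_{i+1}\big)+\frac{\rho_j'(t)}t\int_{b\lambda^{i+1}}^th_p .
\]
As $\lambda\to1$, uniformly in $t$, the matrix tends to the invertible Hilbert matrix $1/(p+q+1)$ and the right hand side is $O(1-\lambda)$. So $R$ exists, depends measurably on $t$, and is uniformly $O(1-\lambda)$ on $[0,t]$. In particular, $c_{j,l}\ge0$ for $\lambda$ close to $1$.

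We have $c_{j,0}=0$, and for $l\ge1$,
\begin{align*}
\int_0^bc_{j,l}&=\int_{J_{l-1}}\rho_j+|J_l|\big(\rho_j(b)-\rho_j(b\lambda^l)+O(1-\lambda)\big)\\
&=|J_l|\big(\rho_j(b)+O(1-\lambda)\big).
\end{align*}
Since $\sum_{j<k}\rho_j(b)<1$, we can fix $\lambda$ so that all the remaining masses $e_l=|J_l|-\sum_{j<k}\int c_{j,l}$ are non-negative. Taking $h=1$ in \eqref{moments} gives $\sum_{j<k}\sum_lc_{j,l}=1-\rho_k'$, whence $\sum_le_l=\rho_k(b)$. With $c_{k,l}=e_l\rho_k'/\rho_k(b)$, we then have
\begin{equation}\label{marginals}
\sum_{j\le k}\int_0^bc_{j,l}=|J_l|,\qquad \sum_{j\le k}\sum_lc_{j,l}(t)=1 .
\end{equation}

\emph{Step 2: Making the transitions deterministic.} Identify $J_l$ affinely with the unit interval. For $y\in J_l$, let $\varphi(y)$ be the number whose $n$th binary digit is the parity of the $n$th block of $k$ binary digits of $y$.\footnote{This is Prouhet's classical device for splitting a set into parts with equal power sums.} Then $\varphi$ is uniformly distributed and independent of any fixed set of fewer than $k$ digits of $y$. Every $h\in\mathcal P$ is an absolutely convergent combination of products of fewer than $k$ digits, so $\Ex(h\mid\varphi)=\langle h\rangle_l$ on $J_l$.

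On $J_l$, choose a pair $(\kappa(y),S(y))\in\{1,\dots,k\}\times(0,b]$ as a Borel function of $\varphi(y)$, with law $|J_l|^{-1}c_{j,l}(t)\,dt$. For $h\in\mathcal P$ and Borel sets $A$, we get
\begin{equation}\label{push}
\int_{\{\kappa=j,\ S\in A\}}h(y)\,dy=\int_A\sum_lc_{j,l}(t)\langle h\rangle_l\,dt .
\end{equation}
By \eqref{marginals}, $S$ preserves Lebesgue measure on $(0,b]$. Moreover, $S(y)>y$ almost everywhere on $\{\kappa<k\}$.

Now form the tower over $S$ with return time $\kappa$ where $\kappa<k$, and $2k-1$ where $\kappa=k$. The sets $\{\kappa=j\}$ have measures $b\rho_j(b)$ for $j<k$ and $b(1-b)^{k-1}$ for $j=k$. A geometric variable with weights $\rho_j(b)$, $j\ge1$, has mean $k$, and has conditional mean $2k-1$ given that it is at least $k$. So the tower has measure $bk=1$. Identifying its upper floors with $(b,1]$ by a measure isomorphism gives the map $g$.

\emph{Step 3: The words.} Let $w$ have length $\ell<k$. Consider the event that $u_\ell\le b$ and that $u_0,\dots,u_{\ell-1}$ spell $w$ at the threshold $b$. We claim that the law of $u_\ell$ restricted to this event has density $(t\pi_w(t))'$. This is clear for the empty word. If $w=v01^{j-1}$, then by induction the preceding visit to $(0,b]$, together with the word $v$ before it, has density $h(y)=(y\pi_v(y))'\in\mathcal P$. By \eqref{push} and \eqref{moments}, $u_\ell$ then has density $(\rho_j(t)\,t\pi_v(t))'=(t\pi_w(t))'$. The remaining word $1^\ell$ follows because both the true and the claimed densities sum to $1$ over all $w$.

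If $u_\ell\le a\le b$, then all earlier visits to $(0,b]$ in this window lie below $u_\ell$, so the thresholds $a$ and $b$ give the same word. Integrating the density over $(0,a]$ gives $P_{w0}(a)=a\pi_w(a)$. Since $P_{w1}=P_w-P_{w0}$, induction on the length shows that $a\in B_k$.
\end{proof}

\section{Coupled systems}

In \cite{AJJ}, threshold symbols are also read off at a single node of a network. When the network is uncoupled or synchronized, each node iterates an interval map, and Theorem \ref{main} applies to any non-atomic stationary distribution of that node. In general, however, the state of a node does not determine its future. Must the determinism of the whole system still be visible at some threshold?

\subsection{Two nodes with independent local symbols}

There are stationary random sequences that are not independent although their symbols are independent at every threshold. The TASEP speed process \cite{AAV} is one. It is also known that one Bernoulli sequence can be a monotone function of another, commuting with the shift \cite{QS}. We show that a deterministic system of only two nodes, with finite entropy, can be blind at all thresholds at once.

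\begin{theorem}\label{nodes}
There is a Borel function $F:[0,1]^2\to[0,1]$ such that the system
\[
x(n+1)=y(n),\qquad y(n+1)=F(x(n),y(n))
\]
has a mixing invariant measure of finite entropy with the following property. At each node the state is uniformly distributed, and for every threshold the symbols are independent.
\end{theorem}

\begin{proof}
We construct the binary digits $d_j(n)$ of $x(n)=\sum_{j\ge1}2^{-j}d_j(n)$, for all $n\in\mathbb Z$, by induction on $j$. The idea is that of a one-time pad whose key is reused, but only at times that no single threshold can compare. Fix a function $i(j)<j$, for $j\ge2$, that takes each positive integer value infinitely often. Let $\xi_j(n)$ be fair bits, and mark each time $n$ at level $j$ with probability $p_j=2^{-j/2}$, all independently. The marks of level $j$ cut $\mathbb Z$ into blocks, each beginning with a mark.

At level $1$, call every time \emph{fresh}. At level $j\ge2$, call $n$ fresh if it is marked, or if its prefix $d_1(n)\cdots d_{j-1}(n)$ has occurred earlier in its block. With $\oplus$ denoting addition modulo $2$, put
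\begin{equation}\label{digits}
d_j(n)=\begin{cases}\xi_j(n)&\text{if $n$ is fresh at level $j$},\\ d_j(n-1)\oplus d_{i(j)}(n+1)&\text{otherwise.}\end{cases}
\end{equation}
The resulting sequence is a factor of an independent process, and is therefore stationary and mixing.

\emph{Independence of the symbols.} For a binary word $v$ of length $j$, let $Y^v_n$ record whether $d_1(n)\cdots d_j(n)$ is lexicographically below, equal to, or above $v$. We claim that the process $Y^v$ has the same law as it would if all digits were independent and fair. This is trivial for the empty word. Assume it for a word $v$ of length $j-1$, and condition on all digits of levels below $j$ and on the marks of level $j$. By \eqref{digits}, each $d_j(n)$ is then $\xi_j(n^*)$ plus a known constant, where $n^*$ is the last fresh time not after $n$. Two times with prefix $v$ have different $n^*$, since either they lie in different blocks or the later one is fresh. So the new digits at the times with prefix $v$ are conditionally independent and fair. Together with $Y^v$, they determine $Y^{v0}$ and $Y^{v1}$, and the claim follows.

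Hence $x(n)$ is uniform, and the symbols are independent at all dyadic thresholds. By continuity of the word probabilities, they are independent at all thresholds.

\emph{Determinism.} By the claim, two given times have the same prefix of length $j-1$ with probability $2^{1-j}$. The marks of level $j$ are independent of these prefixes. So the probability $q_j$ that a given time is fresh at level $j$ satisfies
\[
q_j\le p_j+2^{1-j}\sum_{r\ge1}(1-p_j)^r\le3\cdot2^{-j/2}.
\]
By the Borel--Cantelli lemma, almost surely each time is fresh at only finitely many levels. Then \eqref{digits} gives, for every $i$,
\[
d_i(n+1)=\limsup_{j\to\infty,\ i(j)=i}\ \big(d_j(n-1)\oplus d_j(n)\big).
\]
Almost surely no $x(n)$ is dyadic, so its digits can be read off from it. This formula therefore defines a Borel function with $x(n+1)=F(x(n-1),x(n))$. We put $y(n)=x(n+1)$ and take the law of $(x(0),x(1))$ as the invariant measure.

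\emph{Entropy.} Let $Z_j(n)$ be $d_j(n)$ if $n$ is fresh at level $j$, and a blank otherwise. By \eqref{digits}, the processes $Z_j$ determine all digits. The Kolmogorov--Sinai entropy is thus at most
\[
\sum_jH(Z_j(0))\le\sum_j\big(H(q_j)+q_j\big)<\infty .\qedhere
\]
\end{proof}

\subsection{Determinism at the level of the observed variable}

What three symbols always detect is that the observed variable determines its own future. Determinism of a larger system is not enough, even when its entropy is finite. The function $F$ above, however, is merely measurable, and our results do not decide the question for smooth couplings or for the diffusive networks simulated in \cite{AJJ}. We leave open whether a node of a smooth system, with a non-atomic stationary distribution, can be blind at every threshold.

\end{document}
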